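\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\ssi}{\mathrm{ssi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
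\newcommand{\si}{\sigma}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\aug}{aug}

\begin{document}
\title{Integral M-cochains of manifolds as $E_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce's M-cochains $MC^*(Y;R)$ of a manifold $Y$ form a differential graded algebra, built from manifolds with corners, which computes $H^*(Y;R)$. We show that for every commutative ring $R$ the cup product extends to an action of the surjection operad on this same complex. The operations are explicit, local, everywhere defined, and strictly natural for all smooth maps. The resulting $E_\infty$-algebra is naturally quasi-isomorphic to the singular cochains. So $MC^*(Y;\Z)$ determines the homotopy type of $Y$ when $Y$ is nilpotent of finite type. M-chains form a module over it, and the projection formula and Poincar\'e duality hold strictly for all the operations.

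We also prove that cochains $[V,n,s,t]$ with one fixed value of $n$ compute $H^k(Y;R)$ for all $k\le n$, which is the best possible range, and that making M-cochains symmetric in the coordinates of $\R^n$ replaces any ring $R$ by $R\otimes\Q$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper determines the homotopy commutative structure of the M-chains $MC_*(Y;R)$ and M-cochains $MC^*(Y;R)$ which Joyce \cite{Joy} attached to a manifold $Y$ and a commutative ring $R$. The main theorem of \cite{Joy} says that these complexes compute ordinary homology and cohomology. At the level of cochain algebras, \cite{Joy} gives two further results:
\begin{itemize}
\item $MC^*(Y;R)$ is an associative, noncommutative dga, equivalent as a dga to the singular cochains.
\item If $R$ is a $\Q$-algebra, a quotient $MC^*_\Q(Y;R)$ is a commutative dga, equivalent to Sullivan's.
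\end{itemize}
We strengthen these to an equivalence of $E_\infty$-algebras over an arbitrary ring, without changing the complexes.

Section \ref{s11} states the main theorem, \S\ref{s12} gives two complements, and \S\ref{s13} discusses earlier work. Section \ref{s2} recalls the definitions and lists what we use from \cite{Joy}. The operations are constructed in \S\ref{s3}, and \S\ref{s4} treats two variants of M-cohomology. The longer proofs are in \S\ref{s5}--\S\ref{s6}. We work with manifolds $Y$ and ordinary manifolds with corners, as in \cite[\S1.1]{Joy}, and do not consider orbifolds.

\subsection{The main theorem}
\label{s11}

M-cochains are locally finite sums of generators $[V,n,s,t]$, where $V$ is a manifold with corners, $s:V\to\R^n$ is smooth, and $t:V\to Y$ is a cooriented submersion. A generator stands for the zero set of $s$, which need not be cut out transversely. We call $n$ its \emph{rank}. The cup product of $\al=[V,n,s,t]$ and $\al'=[V',n',s',t']$ is $V\times_YV'$ with the map $(s,s')$. It fails to be commutative only because the coordinates of $\R^{n+n'}$ are ordered.

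Our first new operation moves the coordinates of $s$ past those of $s'$, one at a time. It is
\begin{gather*}
\al\cup_1\al'=\sum_{j=1}^n\pm\bigl[W_j,\,n+n'+1,\,(s_1,\ldots,s_{j-1},x,s',x',s_{j+1},\ldots,s_n),\,t\bigr],\\
W_j=\bigl\{(\tau,v,v',x,x')\in[0,1]\times(V\times_YV')\times\R^2:(1-\tau)x+\tau x'=s_j(v)\bigr\}.
\end{gather*}
All the higher operations are of this kind: each $s_j$ is written as a convex combination of new coordinates. Joyce's relations turn out to be strong enough to force all the identities of the \emph{surjection operad} $\cX$ of McClure--Smith \cite{MS} and Berger--Fresse \cite{BF}. This is the $E_\infty$-operad which contains Steenrod's $\cup_i$-products and acts on the normalized singular cochains $S^*(Y;R)$.

The following theorem summarizes Theorems \ref{action}, \ref{compare} and \ref{chains}.

\begin{thm}
\label{main}
Let $R$ be a commutative ring and $Y$ a manifold.
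\begin{itemize}
\item[\bf(a)] The cup product and identity on $MC^*(Y;R)$ extend to an $\cX$-algebra structure. The operations commute with pullback by every smooth map, and the support of an output lies in the intersection of the supports of the inputs.
\item[\bf(b)] The isomorphism $MH^*(Y;R)\cong H^*(Y;R)$ is induced by a zigzag of quasi-isomorphisms of $\cX$-algebras between $MC^*(Y;R)$ and $S^*(Y;R)$, natural in $Y$.
\item[\bf(c)] The cap product extends to make $MC_*(Y;R)$ and $MC^\lf_*(Y;R)$ modules over this $\cX$-algebra, and the cross product of M-chains extends to operations indexed by $\cX$. These are strictly compatible with pushforwards. Poincar\'e duality is a strict morphism of modules, and Joyce's map from smooth singular chains to M-chains strictly preserves the cross operations.
\end{itemize}
\end{thm}

\begin{cor}
\label{homotopy}
{\bf(a)} If $\al\in MC^k(Y;\Z/2)$ is a cocycle and $0\le i\le k$, then $\al\cup_{k-i}\al$ represents $\mathrm{Sq}^i[\al]$.

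\smallskip
\noindent{\bf(b)} Let $Y,Y'$ be nilpotent manifolds of finite type, for example compact and simply connected. They are homotopy equivalent if and only if $MC^*(Y;\Z)$ and $MC^*(Y';\Z)$ are quasi-isomorphic $\cX$-algebras.
\end{cor}

\begin{proof}
By Theorem \ref{main}(b) we may replace $MC^*$ by $S^*$. Then (a) is Steenrod's definition, and (b) is Mandell's theorem \cite{Man} that two nilpotent spaces of finite type are weakly equivalent if and only if their integral cochains are quasi-isomorphic $E_\infty$-algebras.
\end{proof}

\begin{rem}
It is suggested in \cite[\S4.5]{Joy} that Steenrod squares can be computed from the dga alone. The extra operations are in fact needed. Let $Y,Y'$ be open regular neighbourhoods of $\Sigma\mathbb{CP}^2$ and $S^3\vee S^5$ in a Euclidean space. Their reduced cohomology over $\Z/2$ lies in degrees $3$ and $5$, so all products of positive degree classes in the minimal $A_\infty$-models \cite{Kad} vanish for degree reasons. Hence the two cochain dgas are quasi-isomorphic, although $\mathrm{Sq}^2$ is nonzero for $Y$ and zero for $Y'$.
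\end{rem}

\subsection{The rank, and the coefficient ring}
\label{s12}

The comparison in \cite{Joy} uses generators of unbounded rank, and the commutative theory is studied there only for $\Q$-algebras. Theorems \ref{rank} and \ref{symm} settle how far these two restrictions are necessary. In brief:

\begin{thm}
Let $R$ be a commutative ring and $Y$ a manifold.
\begin{itemize}
\item[\bf(a)] The complex of M-cochains of rank exactly $n$ has cohomology $H^k(Y;R)$ in degrees $k\le n$, and is zero in degrees $k>n$. So every class of degree $k$ has a representative of rank $k$, and no smaller rank is possible for a nonzero class.
\item[\bf(b)] The definition of rational M-cochains, applied to an arbitrary ring $R$, yields the commutative dga $MC^*_\Q(Y;R\otimes\Q)$.
\end{itemize}
\end{thm}

\subsection{Related work}
\label{s13}

Geometric cochains without the map $s$ were introduced by Lipyanskiy \cite{Lip} and developed by Friedman, Medina-Mardones and Sinha \cite{FMS}, whose stated aim is a partially defined $E_\infty$-structure. Their product is defined on transverse pairs only. Friedman has shown that it is part of a homotopy commutative monoid in Leinster's sense, as reported in \cite[App.~A]{FGKSW}. Yu \cite{Yu1,Yu2} proves further additive comparison theorems for geometric (co)chains. We do not know of an earlier everywhere defined $E_\infty$-action extending the fibre product on an integral complex of this kind.

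The closest algebraic result is that of Richter and Sagave \cite{RS}; see also Petersen \cite{Pet}. They model cochains by a commutative dga indexed by the category of finite sets and injections, and obtain an action of the Barratt--Eccles operad on its homotopy colimit. M-cochains of fixed rank form such a diagram too, and the range in Theorem \ref{rank} is the same as for their model. However, $MC^*$ comes from the \emph{strict} colimit over the \emph{order-preserving} injections, which do not form a symmetric monoidal category, so their construction does not apply to it.

Several of our tools come from elsewhere. Surjections are represented by products of simplices in \cite{BF2}, and related to joins in \cite{AJ}. Using families of linear maps as homotopies goes back to the linear isometries operad \cite{BV}. The tensor product in the proof of Theorem \ref{compare} imitates \cite[\S10]{FHT}. In \S\ref{s6} we cut along regular level sets as in \cite{Lip,FMS}, and the complexes there are smooth analogues of those of Friedlander and Suslin \cite{FS}.

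\section{Background on M-(co)homology and operads}
\label{s2}

Fix a commutative ring $R$. We use Koszul signs throughout, and write $|x|=\max_j|x_j|$ for $x\in\R^n$.

\subsection{M-chains and M-cochains}
\label{s21}

A map from a manifold with corners to a manifold is called a \emph{submersion} if it is a submersion on every stratum.

\begin{dfn}
\label{gens}
Let $Y$ be a manifold. Consider isomorphism classes $\al=[V,n,s,t]$, where $V$ is a manifold with corners and $g=(s,t):V\to\R^n\times Y$ is smooth, and proper over an open neighbourhood of $\{0\}\times Y$. There are two kinds.
\begin{itemize}
\item In a \emph{cochain generator}, $t$ is a submersion and $F_V:=\Ker Tt$ is oriented.
\item In a \emph{chain generator}, $F_V:=TV$ is oriented.
\end{itemize}
The \emph{degree} is $|\al|=n-\operatorname{rank}F_V$, so a $k$-chain has degree $-k$.

Let $\sum_ia_i[V_i,n,s_i,t_i]$ be a finite formal sum of generators of the same kind, rank and degree, with $a_i\in R$. Let $\Omega\subseteq\R^n\times Y$ be an open set over which all the $g_i$ are proper. Call $p\in\Omega$ \emph{regular} if every $v\in g_i^{-1}(p)$, for every $i$, lies in the interior $V_i^\circ$ and has $T_vg_i$ injective. There are then finitely many such $(i,v)$. Each gives a plane $T_vg_i(T_vV_i)$ with an orientation of its subspace $T_vg_i(F_{V_i})$, which we call an \emph{oriented plane}. We say the sum \emph{cancels over} $\Omega$ if, for every regular $p\in\Omega$ and oriented plane $\Pi$ at $p$, the sum of $a_i$ over the $(i,v)$ giving $\Pi$ equals the sum over those giving $-\Pi$.

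Write $A(n)$, or $A^\lf(n)$, for the graded $R$-module spanned by cochain generators, or chain generators, of rank $n$, modulo sums which cancel over some neighbourhood of $\{0\}\times Y$. This is relation (ii) of \cite[\S4.2, \S4.4]{Joy}. For $1\le j\le n+1$ put
\begin{equation*}
\iota_j\al=(-1)^{n+1-j}\bigl[V\times\R,n+1,(s_1,\ldots,s_{j-1},\pi_\R,s_j,\ldots,s_n),t\bigr],
\end{equation*}
with $F_{V\times\R}=F_V\oplus\R$. Relation (i) of \cite{Joy} is $\iota_j\al=\al$. The quotients of $\bigoplus_nA(n)$ and $\bigoplus_nA^\lf(n)$ by it are written $\cP MC^*(Y;R)$ and $\cP MC_*^\lf(Y;R)$, and $\an{\al}$ denotes the class of $\al$ in them. Applied to open subsets of $Y$ they give presheaves, with sheafifications $\MC^*$ and $\MC_*^\lf$. The global sections of these are $MC^*(Y;R)$ and $MC_*^\lf(Y;R)$.
\end{dfn}

The differential is $\dd[V,n,s,t]=[\partial V,n,s|_{\partial V},t|_{\partial V}]$, oriented with the outward normal first. Pullbacks $f^*$ of cochains are by fibre product, and pushforwards $f_*$ of chains replace $t$ by $f\circ t$. The identity is $\Id_Y=[Y,0,0,\id_Y]$. If at most one of $\al,\al'$ is a chain, their product is
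\begin{equation}
\al\cdot\al'=(-1)^{n|\al'|}\bigl[V\times_YV',n+n',(s,s'),t\bigr],
\label{product}
\end{equation}
oriented by $F_V\oplus F_{V'}$. This gives the cup and cap products. The cross product of chains on $Y$ and $Y'$ has the same formula, with $V\times V'$ and $t\times t'$. With our convention of orienting fibres, the sign in \eqref{product} is the one compatible with relation (i) in all three cases. The formulae for $\cap$ and $\times$ in \cite{Joy} contain further factors of the form $(-1)^{n\dim Y}$, which we do not use.

\begin{thm}[Joyce {\cite[\S4, \S7]{Joy}}]
\label{joyce}
{\bf(a)} If a sum cancels over $\Omega$, so does its boundary. The maps $\dd,f^*,f_*$ (for proper $f$) and the products are well defined on $A(n),A^\lf(n)$, and descend modulo relation {\rm(i)}. We have $\dd^2=0$, and the products are associative and unital and satisfy the Leibniz rule.

\smallskip
\noindent{\bf(b)} $\MC^k=0$ for $k<0$, and $1\mapsto\Id_Y$ makes $\MC^*$ a soft resolution of the constant sheaf $R_Y$.

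\smallskip
\noindent{\bf(c)} The M-chains $MC_*(Y;R)$ are the compactly supported elements of $MC^\lf_*(Y;R)$, and form a cosheaf. They are spanned by the \emph{compact} generators, those with $s$ proper near $0$, and $f_*$ is defined on them for all smooth $f$. The map $\Psi:C_*^\ssi(Y;R)\to MC_*(Y;R)$ from smooth singular chains, $\Psi(\si)=[\Delta_k,0,0,\si]$, is a quasi-isomorphism.

\smallskip
\noindent{\bf(d)} If $Y$ is oriented of dimension $m$, with fundamental chain $[Y]=[Y,0,0,\id_Y]$, then $\mathrm{Pd}:\al\mapsto\al\cdot[Y]$ is a quasi-isomorphism $MC^*(Y;R)\to MC^\lf_{m-*}(Y;R)$.
\end{thm}

The next lemma supplies the relations we need.

\begin{lem}
\label{cancel}
{\bf(a)} If $g$ is nowhere an immersion, then $[V,n,s,t]$ cancels wherever $g$ is proper.

\smallskip
\noindent{\bf(b)} Suppose two generators are proper over $\Omega$, and the parts of their interiors lying over $\Omega$ are diffeomorphic, compatibly with the maps to $\Omega$ and the orientations. Then their difference cancels over $\Omega$. Also, reversing orientation changes the sign of a generator, and disjoint unions give sums.

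\smallskip
\noindent{\bf(c)} Let $\Omega\subseteq\R^n\times Y$ and $\Omega'\subseteq\R^N\times Y$ be open. Let $Q$ be a manifold with corners, $\phi:Q\to\Omega$ a submersion with oriented fibres, and $\psi:Q\to\Omega'$ a smooth map with $\pi_Y\circ\phi=\pi_Y\circ\psi$. If $\sum_ia_i[V_i,n,s_i,t_i]$ cancels over $\Omega$, and the maps $V_i\times_\Omega Q\to\Omega'$ are proper, then the corresponding sum of the $V_i\times_\Omega Q$ cancels over $\Omega'$.
\end{lem}

\begin{proof}
A regular point has only interior, immersive preimages, which gives (a) and (b). For (c), let $p'\in\Omega'$ be regular for the new sum, and fix $q\in\psi^{-1}(p')$. If $g_i(v)=\phi(q)$ then $(v,q)$ lies over $p'$, so it is interior, and hence $v$ is interior. If $\xi\in\Ker T_vg_i$ then $(\xi,0)$ is tangent to $V_i\times_\Omega Q$ and maps to zero, so $\xi=0$. Thus $\phi(q)$ is regular for the old sum. If $(i,v)$ gives the oriented plane $\Pi$, then $(i,(v,q))$ gives $T_q\psi\bigl((T_q\phi)^{-1}\Pi\bigr)$, with an orientation which depends only on $q$ and $\Pi$ and is reversed with $\Pi$. So the terms belonging to each $q$ cancel among themselves.
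\end{proof}

\subsection{The surjection operad}
\label{s22}

We follow the sign conventions of Berger and Fresse \cite[\S1.2]{BF}.

\begin{dfn}
\label{words}
A \emph{word} in $n$ letters is a surjection $w:\{1,\ldots,N\}\to\{1,\ldots,n\}$, written $(w(1),\ldots,w(N))$. It is \emph{degenerate} if $w(a)=w(a+1)$ for some $a$. A position $a$ is a \emph{caesura} if the letter $w(a)$ occurs again later. There are $|w|:=N-n$ caesuras, say $c_1<\cdots<c_{|w|}$. Put $\mu_n=(1,\ldots,n)$, so that $\mu_0$ is the empty word, and write $\oplus$ for the block sum of maps.

Let $z:\{1,\ldots,M\}\to\{1,\ldots,N\}$ be another word. Call $(z,w)$ \emph{monotone} if $z$ is nondecreasing on each fibre of $w\circ z$. In this case the caesuras of $z$ in increasing order, followed by
\begin{equation*}
\max z^{-1}(c_1),\;\ldots,\;\max z^{-1}(c_{|w|}),
\end{equation*}
list each caesura of $w\circ z$ once. Let $\sg(z,w)$ be the sign of the permutation which sorts this list.
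\end{dfn}

\begin{dfn}
\label{operad}
Let $\cX(n)$ be the free abelian group on words in $n$ letters, modulo degenerate words, with $w$ in cohomological degree $-|w|$. Permutations act by $w\mapsto\si\circ w$. The differential is $\delta w=\sum_a\pm(w\setminus a)$, where $a$ runs over the positions whose letter occurs more than once, and $w\setminus a$ omits position $a$. The sign is $(-1)^{h-1}$ if $a=c_h$. It is $(-1)^h$ if $a$ is the last occurrence of its letter and $c_h$ is the previous one.

Let $v$ be a word in $r$ letters in which $k$ occurs $l$ times, and $w$ a word of length $N\ge1$. A \emph{cut} is a sequence $p=(1=p_0\le p_1\le\cdots\le p_l=N)$. Form a word $z_p$ from $v$ by adding $N-1$ to all letters greater than $k$, and replacing the $h$th occurrence of $k$ by the consecutive letters $k-1+p_{h-1},\ldots,k-1+p_h$. Put $\hat w=\mu_{k-1}\oplus w\oplus\mu_{r-k}$. Then $(z_p,\hat w)$ is monotone, and composition is
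\begin{equation}
v\circ_kw=\sum_p\sg(z_p,\hat w)\;\hat w\circ z_p,\qquad\text{so that}\qquad v\circ_k\mu_N=\sum_pz_p.
\label{compose}
\end{equation}
The sign is that of the shuffle of the caesuras of $v$ with those of $w$. Finally, $v\circ_k\mu_0$ is zero if $l>1$, and is $v$ with $k$ deleted and the letters renumbered if $l=1$. We write $u(w_1,\ldots,w_r)$ for the full composition.
\end{dfn}

By \cite{BF,MS}, $\cX$ is an $E_\infty$-operad, and it acts naturally on $S^*(Y;R)$, with $\mu_0$ the unit, $\mu_2$ the cup product, and $\cup_i$ given by the word $(1,2,1,2,\ldots)$ of length $i+2$. The augmentation $\aug:\cX(r)\to\Z$ sends permutations to $1$ and other words to $0$. There is a quasi-isomorphism of operads $\mathrm{TR}:\cE\to\cX$ from the Barratt--Eccles operad \cite[\S1.3]{BF}. The operad $\cE$ has a diagonal with counit $\aug\circ\mathrm{TR}$, so a tensor product of $\cE$-algebras is an $\cE$-algebra \cite[\S1.1]{BF}.

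\section{The $E_\infty$-structure on M-(co)chains}
\label{s3}

\subsection{Operators from families of linear maps}
\label{s31}

Everything in \S\ref{s31} applies to both $A(n)$ and $A^\lf(n)$.

\begin{dfn}
\label{DP}
Let $P$ be a compact oriented manifold with corners, and $L_\la:\R^N\to\R^n$ a surjective linear map depending smoothly on $\la\in P$. Orient $\Ker L_\la$ so that $\R^N\cong\R^n\oplus\Ker L_\la$ preserves orientations. Define
\begin{gather*}
D_{P,L}[V,n,s,t]=[\tilde V,N,\pi_{\R^N},t\circ\pi_V],\\
\tilde V=\bigl\{(\la,v,x)\in P\times V\times\R^N:L_\la x=s(v)\bigr\}.
\end{gather*}
Here $\tilde V$ is an affine bundle over $P\times V$, and we orient $F_{\tilde V}$ as $TP\oplus F_V\oplus\Ker L$.

Suppose $g=(s,t)$ is proper over a neighbourhood $\Omega$ of $\{0\}\times Y$, and put $\phi(\la,x,y)=(L_\la x,y)$. As $P$ is compact, $\Omega'=\{p:\phi(P\times\{p\})\subseteq\Omega\}$ is an open neighbourhood of $\{0\}\times Y$ in $\R^N\times Y$. The preimage in $\tilde V$ of a compact $K\subseteq\Omega'$ is closed in $P\times g^{-1}(\phi(P\times K))\times\pi_{\R^N}(K)$, so it is compact. Hence $D_{P,L}$ takes generators to generators, and similarly compact generators to compact generators. Lemma \ref{cancel}(c) with $Q=P\times\Omega'$ shows that it defines a map $A(n)\to A(N)$, of degree $-\dim P$.
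\end{dfn}

If $P$ is a point and $L$ is the projection $\pi_j$ which omits coordinate $j$, then $D_{P,L}=\iota_j$. If $P$ is a point and $(Lx)_{\si(a)}=x_a$ for a permutation $\si$, we get
\begin{equation}
D_\si[V,n,s,t]=\sign(\si)\,[V,n,(s_{\si(1)},\ldots,s_{\si(n)}),t].
\label{perm}
\end{equation}
The next proposition is proved in \S\ref{s51}.

\begin{prop}
\label{calculus}
The operators $D_{P,L}$ commute with $f^*$ and $f_*$, and satisfy:
\begin{itemize}
\item[\bf(a)] $\dd D_{P,L}=D_{\partial P,L}+(-1)^{\dim P}D_{P,L}\dd$.
\item[\bf(b)] $D_{P',L'}D_{P,L}=D_{P'\times P,\,L\circ L'}$.
\item[\bf(c)] $D_{P\times P',L\oplus L'}(\al\cdot\al')=(-1)^{|\al|\dim P'}D_{P,L}\al\cdot D_{P',L'}\al'$.
\item[\bf(d)] $D_\si(\al\cdot\al')=(-1)^{|\al||\al'|}\al'\cdot\al$, where $\al,\al'$ have ranks $n,n'$ and $\si=(n+1,\ldots,n+n',1,\ldots,n)$.
\item[\bf(e)] $D_{P,L}$ depends only on the oriented manifold $P^\circ$ with its family of linear maps. It is zero if $\la\mapsto L_\la$ is nowhere an immersion.
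\end{itemize}
Parts {\bf(c)} and {\bf(d)} also hold for the cross product, identifying $Y\times Y'$ with $Y'\times Y$ in {\bf(d)}.
\end{prop}

\begin{dfn}
\label{Dw}
Let $w$ be a word of length $N$ in $n$ letters, possibly degenerate. Put
\begin{gather*}
P_w=\Bigl\{\la\in[0,1]^N:\sum_{w(a)=j}\la_a=1\text{ for }j=1,\ldots,n\Bigr\},\\
(L^w_\la x)_j=\sum_{w(a)=j}\la_ax_a,\qquad\tau^w_a=\sum_{b>a,\;w(b)=w(a)}\la_b.
\end{gather*}
Then $P_w$ is a product of simplices. The functions $\tau^w_{c_1},\ldots,\tau^w_{c_{|w|}}$ attached to the caesuras are coordinates on it, and we orient it by them, in this order. Define $D_w=D_{P_w,L^w}:A(n)\to A(N)$. For a permutation this agrees with \eqref{perm}.
\end{dfn}

The following is the key to the construction. It is proved in \S\ref{s52}.

\begin{prop}
\label{key}
{\bf(a)} If $(z,w)$ is monotone then $D_zD_w=\sg(z,w)\,D_{w\circ z}$.

\smallskip
\noindent{\bf(b)} If $w$ is degenerate then $\an{D_w\al}=0$. Hence $\Phi(w\otimes\al)=\an{D_w\al}$ is a well defined map on $\cX(n)\otimes A(n)$.

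\smallskip
\noindent{\bf(c)} $\Phi$ is a chain map.

\smallskip
\noindent{\bf(d)} $\Phi(w\otimes\iota_j\al)=\Phi\bigl((w\circ_j\mu_0)\otimes\al\bigr)$.
\end{prop}

\subsection{The action on M-cochains}
\label{s32}

\begin{dfn}
For $u\in\cX(r)$ and $\al_i\in A(n_i)$, $i=1,\ldots,r$, define
\begin{equation}
u\bigl(\an{\al_1},\ldots,\an{\al_r}\bigr)=\Phi\bigl(u(\mu_{n_1},\ldots,\mu_{n_r})\otimes\al_1\cdots\al_r\bigr),
\label{formula}
\end{equation}
where the empty product is $\Id_Y$. For $u=(1,2,1)$ this is the formula for $\cup_1$ in \S\ref{s11}.
\end{dfn}

We prove the next theorem in \S\ref{s53}.

\begin{thm}
\label{action}
Equation \eqref{formula} is well defined, and makes $\cP MC^*(Y;R)$ an $\cX$-algebra, naturally for smooth maps, in which $\mu_0$ gives $\Id_Y$ and $\mu_2$ gives $\cup$. Hence $\MC^*$ is a sheaf of $\cX$-algebras, $MC^*(Y;R)$ is an $\cX$-algebra naturally in $Y$, and $\supp u(\al_1,\ldots,\al_r)\subseteq\bigcap_i\supp\al_i$.
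\end{thm}

\subsection{Comparison with singular cochains}
\label{s33}

\begin{thm}
\label{compare}
There are quasi-isomorphisms of $\cE$-algebras
\begin{equation}
MC^*(Y;R)\longrightarrow T^*(Y;R)\longleftarrow S^*(Y;R),
\label{zigzag}
\end{equation}
natural for smooth maps, and compatible with the identifications of both sides with the sheaf cohomology of $R_Y$. The same isomorphism on cohomology is induced by a natural zigzag of quasi-isomorphisms of $\cX$-algebras.
\end{thm}

\begin{proof}
Let $\cS^*$ be the sheafification of $U\mapsto S^*(U;R)$. The map $S^*(Y;R)\to\cS^*(Y)$ is a quasi-isomorphism. Indeed, this holds for unnormalized cochains \cite[\S III.1]{Bre}, and the normalized cochains are a natural direct summand of these.

Put $\cT^*=\MC^*\otimes_R\cS^*$ and $T^*(Y;R)=\cT^*(Y)$. By Theorem \ref{action}, using $\mathrm{TR}$ and the diagonal of $\cE$, this is an $\cE$-algebra which is functorial in $Y$. In any $\cX$-algebra we have $u(1,\ldots,1)=\aug(u)1$. So $\al\mapsto\al\otimes1$ and $\be\mapsto\Id\otimes\be$ are morphisms of sheaves of $\cE$-algebras $\MC^*\to\cT^*\leftarrow\cS^*$. They agree on $R_Y$, and they define \eqref{zigzag}.

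The stalk $\cT^*_y$ is the direct limit of $\MC^*_y\otimes_RS^*(U;R)$ over coordinate balls $U\ni y$. For each ball, $R\to S^*(U;R)$ is a homotopy equivalence of complexes of $R$-modules. Hence $\MC^*_y\to\cT^*_y$ is a quasi-isomorphism, with no flatness assumption. By Theorem \ref{joyce}(b), all three complexes of sheaves are resolutions of $R_Y$.

Each $\cS^k$ and $\cT^k$ is a module over the soft sheaf of rings $\cS^0$ of all $R$-valued functions, so it is soft \cite[\S II.9]{Bre}. A morphism of soft resolutions is a quasi-isomorphism on global sections. This proves the first statement.

For the second we use rectification \cite[Th.~12.5.A]{Fre}: a quasi-isomorphism of $\Sigma_*$-cofibrant dg operads induces a Quillen equivalence between their semi-model categories of algebras. Both $\cE$ and $\cX$ are $\Sigma_*$-cofibrant, as they consist of free resolutions over the symmetric groups. Let $G$ be functorial cofibrant replacement of $\cE$-algebras, followed by the left adjoint of restriction along $\mathrm{TR}$. Then $G$ preserves quasi-isomorphisms, and for every $\cX$-algebra $C$ there is a natural quasi-isomorphism $G(C)\to C$. Applying $G$ to \eqref{zigzag} gives the zigzag.
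\end{proof}

\subsection{Cap and cross operations on M-chains}
\label{s34}

A \emph{module} over an $\cX$-algebra $C$ is a complex $M$ with an extension of the $\cX$-algebra structure to $C\oplus M$, such that operations with one input from $M$ land in $M$, and those with more vanish. The following theorem is proved in \S\ref{s54}.

\begin{thm}
\label{chains}
{\bf(a)} Equation \eqref{formula} makes $MC^\lf_*(Y;R)$ and $MC_*(Y;R)$ modules over the $\cX$-algebra $MC^*(Y;R)$, with $\mu_2$ acting as $\cap$. For $f:Y\to Y'$ smooth, $\al_i\in MC^*(Y';R)$ and $\be\in MC_*(Y;R)$ we have
\begin{equation}
f_*\,u(f^*\al_1,\ldots,f^*\al_{r-1},\be)=u(\al_1,\ldots,\al_{r-1},f_*\be).
\label{projection}
\end{equation}
If $Y$ is oriented then $\mathrm{Pd}$ is a quasi-isomorphism of modules, that is,
\begin{equation}
\mathrm{Pd}\,u(\al_1,\ldots,\al_r)=u(\al_1,\ldots,\al_{r-1},\mathrm{Pd}\,\al_r).
\label{duality}
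\end{equation}

\noindent{\bf(b)} Equation \eqref{formula}, with the cross product, defines chain maps
\begin{equation*}
\cX(r)\otimes MC_*(Y_1;R)\otimes\cdots\otimes MC_*(Y_r;R)\longrightarrow MC_*(Y_1\times\cdots\times Y_r;R).
\end{equation*}
They are natural for pushforwards and satisfy the axioms for an $\cX$-algebra, where equivariance includes permuting the $Y_i$. For smooth singular chains $\si_i$, with $\times$ the Eilenberg--Zilber shuffle product,
\begin{equation}
u(\Psi\si_1,\ldots,\Psi\si_r)=\aug(u)\,\Psi(\si_1\times\cdots\times\si_r).
\label{shuffle}
\end{equation}
\end{thm}

\section{Two other forms of M-cohomology}
\label{s4}

\subsection{M-cochains of fixed rank}
\label{s41}

Fix $n\ge0$, and let $\cA^*(n)$ be the sheafification on $Y$ of the presheaf of modules $A(n)$. Relation (i) plays no part in it. The maps $\al\mapsto\an{\al}$ give a morphism of complexes $\cA^*(n)\to\MC^*$. We prove the following in \S\ref{s6}.

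\begin{thm}
\label{rank}
There is an exact sequence of sheaves
\begin{equation}
0\longrightarrow R_Y\longrightarrow\cA^0(n)\longrightarrow\cdots\longrightarrow\cA^n(n)\longrightarrow0,
\label{resolution}
\end{equation}
with $\cA^k(n)$ soft for $k<n$. The map $H^k\bigl(\cA^*(n)(Y)\bigr)\to MH^k(Y;R)$ is an isomorphism for all $k\le n$. In particular, $\cA^*(n)(Y)\to MC^*(Y;R)$ is a quasi-isomorphism if $n\ge\dim Y$.
\end{thm}

\begin{rem}
A nonempty cochain generator of degree $k$ has fibres of dimension $n-k\ge0$, so the range $k\le n$ cannot be improved. When $k=n$ the map $t$ is a local diffeomorphism. So every class in $H^k(Y;R)$ is represented by an M-cocycle which is locally a finite sum $\sum_ia_i[U,k,s_i,\id_U]$, that is, by the zero set of a multivalued map from $Y$ to $\R^k$ with weights in $R$.
\end{rem}

\subsection{Symmetric M-cochains over any ring}
\label{s42}

Let $\bar{\cP}(Y;R)$ be the quotient of $\cP MC^*(Y;R)$ by the relations $\an{D_\si\al}=\an{\al}$, for all permutations $\si$. This is relation (iii) of \cite[\S5.1]{Joy}. Write $\overline{MC}{}^*(Y;R)$ for the global sections of its sheafification. When $R$ is a $\Q$-algebra this is Joyce's $MC^*_\Q(Y;R)$, and he shows that its cohomology is $H^*(Y;R)$.

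\begin{thm}
\label{symm}
For every commutative ring $R$, change of coefficients is an isomorphism of commutative dgas $\overline{MC}{}^*(Y;R)\to MC^*_\Q(Y;R\otimes\Q)$. So the cohomology of $\overline{MC}{}^*(Y;R)$ is $H^*(Y;R\otimes\Q)$. The map $MC^*(Y;R)\to\overline{MC}{}^*(Y;R)$ is a morphism of $\cX$-algebras, where $\cX$ acts on the target through $\aug$.
\end{thm}

\begin{proof}
By Proposition \ref{calculus}(a),(c),(d), $\bar{\cP}(Y;R)$ is a commutative dga. Put
\begin{equation*}
\ga_n=\bigl[\{x\in\R^n:x_1\le\cdots\le x_n\}\times Y,\;n,\;\pi_{\R^n},\;\pi_Y\bigr].
\end{equation*}
The $D_\si\ga_n$ are the $n!$ chambers of $\R^n$, each with the standard orientation. So their sum is $[\R^n\times Y,n,\pi_{\R^n},\pi_Y]$ in $A(n)$, and $n!\,\ga_n=\Id_Y$ in $\bar{\cP}(Y;R)$. Every positive integer is therefore invertible in this ring, and $\bar{\cP}(Y;R)=\bar{\cP}(Y;R)\otimes\Q$.

For a fixed finite family of generators and fixed $\Omega$, cancellation is a system of linear equations in the $a_i$ with integer coefficients. It is equivalent to a finite subsystem, as $\Z$ is noetherian. Since $\Q$ is flat, its solutions over $R\otimes\Q$ are spanned by its solutions over $R$. The other relations do not depend on $R$. Thus $\bar{\cP}(Y;R)\otimes\Q=\bar{\cP}(Y;R\otimes\Q)$, and we sheafify.

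Lastly, let $w$ be a word with $|w|>0$. There is a permutation $z$ with $w\circ z$ nondecreasing and $(z,w)$ monotone. Then $w\circ z$ is degenerate, so in $\bar{\cP}(Y;R)$ we have $D_w\al=D_zD_w\al=\pm D_{w\circ z}\al=0$ by Proposition \ref{key}(a),(b). Hence the image of \eqref{formula} is $\aug(u)\,\al_1\cdots\al_r$.
\end{proof}

\section{Proofs of results in \S\ref{s3}}
\label{s5}

\subsection{Proof of Proposition \ref{calculus}}
\label{s51}

Compatibility with $f^*$ and $f_*$ is clear from the definition. Part (a) is the formula for the boundary of an affine bundle over $P\times V$. In (b), both sides are given by $\{(\la',\la,v,x'):L_\la L'_{\la'}x'=s(v)\}$, oriented as $TP'\oplus TP\oplus F_V\oplus\Ker L\oplus\Ker L'$.

In (c) and (d) the two sides have the same underlying quadruple, so we need only compare signs. Write $k=|\al|$, $k'=|\al'|$, $p'=\dim P'$ and $c=N-n$.

In (c), equation \eqref{product} contributes the exponents $nk'$ on the left and $(n+c)(k'-p')$ on the right. Reordering
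\begin{align*}
&TP\oplus F_V\oplus\Ker L\oplus TP'\oplus F_{V'}\oplus\Ker L'\\
\text{as}\quad&TP\oplus TP'\oplus F_V\oplus F_{V'}\oplus\Ker L\oplus\Ker L'
\end{align*}
contributes $p'(n-k+c)+c(n'-k')$. The orientations of $\Ker(L\oplus L')$ and $\Ker L\oplus\Ker L'$ differ by $(-1)^{cn'}$. These exponents add up to $kp'$ modulo $2$.

In (d), the two products contribute $nk'+n'k$, exchanging $F_V$ and $F_{V'}$ contributes $(n-k)(n'-k')$, and $\sign(\si)$ contributes $nn'$. The total is $kk'$ modulo $2$.

The first part of (e) follows from Lemma \ref{cancel}(b). If $\xi\in T_\la P$ is killed by the derivative of $L$, then $(\xi,0,0)$ is tangent to $\tilde V$ and maps to zero in $T(\R^N\times Y)$. So the second part follows from Lemma \ref{cancel}(a).\qed

\subsection{Proof of Proposition \ref{key}}
\label{s52}

\subsubsection*{Part (a)}

Define $P_z\times P_w\to P_{w\circ z}$ by $(\kappa,\la)\mapsto\nu$, where $\nu_b=\kappa_b\la_{z(b)}$. Then $L^w_\la\circ L^z_\kappa=L^{w\circ z}_\nu$. This map is a diffeomorphism of interiors, with inverse $\la_a=\sum_{z(b)=a}\nu_b$, $\kappa_b=\nu_b/\la_{z(b)}$. As $(z,w)$ is monotone,
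\begin{equation*}
\tau^{w\circ z}_b=\la_{z(b)}\,\tau^z_b+\tau^w_{z(b)}\qquad\text{for all $b$,}
\end{equation*}
where $\tau^z_b=0$ if $b$ is not a caesura of $z$. List the caesuras of $w\circ z$ as in Definition \ref{words}. The Jacobian matrix is then triangular, with diagonal entries $\la_{z(b)}>0$ and $1$. So the map multiplies orientations by $\sg(z,w)$, and (a) follows from Proposition \ref{calculus}(b),(e).

\subsubsection*{Part (b)}

A degenerate word factors as $w'\circ z$ with $z=(1,\ldots,p,p,\ldots,n)$ for some $n,p$, and $(z,w')$ is monotone. By (a) it is enough to show that $\an{D_z\al}=0$ for every generator $\al=[V,n,s,t]$. We will sweep $\al$ out along the $p$th coordinate axis. An auxiliary coordinate is needed to keep the result proper.

Choose a smooth $\epsilon:Y\to(0,\infty)$ such that $(s,t)$ is proper over $\{|x|<3\epsilon(y)\}$. Put
\begin{equation*}
V'=V\times[0,\infty),\qquad s'(v,\nu)=\bigl(s(v),\;s_p(v)+\epsilon(t(v))-\nu\bigr)\in\R^{n+1}.
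\end{equation*}
Over $\{|x|<\epsilon(y)/2\}$ the condition $\nu\ge0$ is automatic, as $\nu=x_p+\epsilon(y)-x_{n+1}$. So Lemma \ref{cancel}(b) shows that $\al'=[V',n+1,s',t]$, suitably oriented, equals $\iota_{n+1}\al$.

Let $e_p$ be the $p$th basis vector of $\R^{n+1}$. Call a generator \emph{ruled} if it has the form
\begin{equation*}
\bigl[[0,\infty)\times W,\;n+1,\;(\kappa,q)\mapsto s_W(q)+\kappa e_p,\;(\kappa,q)\mapsto t_W(q)\bigr].
\end{equation*}
Let $\be$ be this quadruple for $(W,s_W,t_W)=(V',s',t)$. We check that $\be$ is a generator. If $(\kappa,v,\nu)$ maps to $(x,y)$ with $|x|<\epsilon(y)$, then
\begin{equation*}
-2\epsilon(y)<x_{n+1}-\epsilon(y)\le s_p(v)\le x_p<\epsilon(y),
\end{equation*}
and $s_j(v)=x_j$ for $j\ne p$. Thus $|s(v)|\le2\epsilon(y)$. As $\kappa,\nu$ are continuous functions of $v$ and $x$, the map is proper over $\{|x|<\epsilon(y)\}$. Moreover $\dd\be=-\al'+\be'$, where $\be'$ is ruled with $W=\partial V'$.

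Put $z'=z\oplus\mu_1$. Then $D_{z'}$ kills every ruled generator. Indeed, for fixed $q\in W$, the triples $(\la,\kappa,x)$ with $L^{z'}_\la x=s_W(q)+\kappa e_p$ form a $3$-manifold with corners, on which only the two coordinates $x_p,x_{p+1}$ of $\R^{n+2}\times Y$ vary. So Lemma \ref{cancel}(a) applies.

The space $P_{z'}$ is the interval $0\le\tau^{z'}_p\le1$, with $L^{z'}=\pi_p$ at $1$ and $L^{z'}=\pi_{p+1}$ at $0$. So Proposition \ref{calculus}(a) gives
\begin{equation*}
0=\dd D_{z'}\be=\iota_p\be-\iota_{p+1}\be+D_{z'}\al'.
\end{equation*}
Hence $\an{D_{z'}\al'}=0$. But $D_{z'}\al'=D_{z'}\iota_{n+1}\al=\iota_{n+2}D_z\al$ by Proposition \ref{calculus}(b), so $\an{D_z\al}=0$.

\subsubsection*{Part (c)}

The boundary faces of $P_w$ are the sets $\{\la_a=0\}\cong P_{w\setminus a}$, for positions $a$ whose letter is repeated. On such a face $L^w_\la=L^{w\setminus a}_\la\circ\pi_a$, so it contributes $\pm\iota_aD_{w\setminus a}$ to $D_{\partial P_w,L^w}$.

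If $a=c_h$, then $\la_a$ decreases as $\tau^w_{c_h}$ increases with the other coordinates fixed, so $\partial/\partial\tau^w_{c_h}$ points outwards. If $a$ is a last occurrence and $c_h$ the previous one, then $\la_a=\tau^w_{c_h}$, so $-\partial/\partial\tau^w_{c_h}$ points outwards. In both cases the remaining coordinates restrict to the ordered coordinates of $P_{w\setminus a}$. The signs are therefore $(-1)^{h-1}$ and $(-1)^h$, as in Definition \ref{operad}. By Proposition \ref{calculus}(a) and part (b),
\begin{equation*}
\dd\,\Phi(w\otimes\al)=\Phi(\delta w\otimes\al)+(-1)^{|w|}\Phi(w\otimes\dd\al).
\end{equation*}

\subsubsection*{Part (d)}

We have $D_w\iota_j=D_{P_w,\pi_j\circ L^w}$. If $j$ occurs more than once in $w$, then $\pi_j\circ L^w$ is independent of a positive dimensional factor of $P_w$, so the operator is zero by Proposition \ref{calculus}(e). If $j$ occurs only at position $a$, let $w'$ be $w$ with $j$ deleted and the letters renumbered. Then $P_w=P_{w'}$ with the same orientation, and $\pi_j\circ L^w=L^{w'}\circ\pi_a$. So $D_w\iota_j=\iota_aD_{w'}$, as required.\qed

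\subsection{Proof of Theorem \ref{action}}
\label{s53}

\subsubsection*{The operations are well defined}

The right hand side of \eqref{formula} is multilinear on the $A(n_i)$, so only relation (i) needs checking. Replace $\al_i$ by $\iota_j\al_i$, and put $j'=n_1+\cdots+n_{i-1}+j$. By Proposition \ref{calculus}(c), the product becomes $\iota_{j'}(\al_1\cdots\al_r)$. Associativity in $\cX$ and $\mu_{n_i+1}\circ_j\mu_0=\mu_{n_i}$ give
\begin{equation*}
u(\mu_{n_1},\ldots,\mu_{n_i+1},\ldots,\mu_{n_r})\circ_{j'}\mu_0=u(\mu_{n_1},\ldots,\mu_{n_r}).
\end{equation*}
So \eqref{formula} is unchanged, by Proposition \ref{key}(d). As $D_{\mu_n}$ is the identity, $\mu_r$ acts as the $r$-fold product for every $r\ge0$. In particular $\mu_1$ acts as the identity.

\subsubsection*{Composition and differentials}

Put $B=\bigoplus_n\cX(n)\otimes A(n)$. For $u\in\cX(r)$ and $b_i=w_i\otimes\al_i\in\cX(n_i)\otimes A(n_i)$, define
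\begin{equation*}
\theta(u;b_1,\ldots,b_r)=(-1)^e\,u(w_1,\ldots,w_r)\otimes\al_1\cdots\al_r,\qquad e=\sum_{j<l}|\al_j||w_l|.
\end{equation*}
Since $\cX$ is a dg operad and $\bigoplus_nA(n)$ is a dga, $\theta$ is a chain map, and is associative with respect to composition in $\cX$. Also $\Phi:B\to\cP MC^*(Y;R)$ is a surjective chain map. So the operations \eqref{formula} inherit both properties once we prove
\begin{equation}
\Phi\,\theta(u;b_1,\ldots,b_r)=u(\Phi b_1,\ldots,\Phi b_r).
\label{descend}
\end{equation}

If every $w_i$ is $\mu_{n_i}$, this is the definition. It is therefore enough to show that neither side changes when one $b_i=w\otimes\al$, with $w$ a word of length $N\ge1$, is replaced by $\mu_N\otimes D_w\al$. This is clear for the right hand side. For the left, put
\begin{gather*}
v=u(w_1,\ldots,w_{i-1},\mu_1,w_{i+1},\ldots,w_r),\qquad k=n_1+\cdots+n_{i-1}+1,\\
\be=\al_1\cdots\al_{i-1},\qquad\ga=\al_{i+1}\cdots\al_r,\qquad e'=\textstyle\sum_{l>i}|w_l|.
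\end{gather*}
The composite $u(w_1,\ldots,w_r)$ is $(-1)^{|w|e'}v\circ_kw$ before the replacement, and $v\circ_k\mu_N$ after it. The exponent $e$ changes by $|w|(|\be|+e')$ modulo $2$. So we must prove
\begin{equation}
\Phi\bigl((v\circ_kw)\otimes\be\cdot\al\cdot\ga\bigr)=(-1)^{|w||\be|}\,\Phi\bigl((v\circ_k\mu_N)\otimes\be\cdot D_w\al\cdot\ga\bigr).
\label{crux}
\end{equation}
By linearity we may take $v$ to be a word. By \eqref{compose} and Proposition \ref{key}(a), the left hand side of \eqref{crux} is
\begin{equation*}
\sum_p\sg(z_p,\hat w)\,\bigl\langle D_{\hat w\circ z_p}(\be\cdot\al\cdot\ga)\bigr\rangle=\sum_p\bigl\langle D_{z_p}D_{\hat w}(\be\cdot\al\cdot\ga)\bigr\rangle.
\end{equation*}
Proposition \ref{calculus}(c) gives $D_{\hat w}(\be\cdot\al\cdot\ga)=(-1)^{|w||\be|}\be\cdot D_w\al\cdot\ga$, and $\sum_pz_p=v\circ_k\mu_N$. This proves \eqref{crux}, and hence \eqref{descend}.

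\subsubsection*{Equivariance and naturality}

Let $\si$ be a permutation of $1,\ldots,r$, and $\hat\si=\si(\mu_{n_1},\ldots,\mu_{n_r})$ the block permutation. Equivariance in $\cX$ says that
\begin{equation*}
(\si\circ u)(\mu_{n_1},\ldots,\mu_{n_r})=\hat\si\circ u(\mu_{n_{\si(1)}},\ldots,\mu_{n_{\si(r)}}).
\end{equation*}
For any word $z$ in $n_1+\cdots+n_r$ letters, $(z,\hat\si)$ is monotone with $\sg(z,\hat\si)=1$, so $D_{\hat\si\circ z}=D_zD_{\hat\si}$. Writing $\si$ as a product of adjacent transpositions, Proposition \ref{calculus}(b)--(d) gives $D_{\hat\si}(\al_1\cdots\al_r)=\pm\al_{\si(1)}\cdots\al_{\si(r)}$, with the Koszul sign. Hence
\begin{equation*}
(\si\circ u)\bigl(\an{\al_1},\ldots,\an{\al_r}\bigr)=\pm u\bigl(\an{\al_{\si(1)}},\ldots,\an{\al_{\si(r)}}\bigr)
\end{equation*}
with the same sign. Thus $\cP MC^*(Y;R)$ is an $\cX$-algebra.

Pullbacks preserve rank and commute with products and with each $D_w$, so they commute with \eqref{formula}. In particular we have a presheaf of $\cX$-algebras on $Y$. The rest of the theorem follows by sheafifying.\qed

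\subsection{Proof of Theorem \ref{chains}}
\label{s54}

The argument of \S\ref{s53} used only Propositions \ref{calculus} and \ref{key}, and that the product is associative and unital and satisfies the Leibniz rule. All of these hold for $A(n)\oplus A^\lf(n)$, with the product of two chains defined to be zero. Sheafifying makes $MC_*^\lf(Y;R)$ a module, and as the operations do not increase supports, $MC_*(Y;R)$ is a submodule.

They also hold for the cross product, provided Proposition \ref{calculus}(d) is read with the factors exchanged. This gives the operations and axioms in (b) on $\cP MC_*^\lf$. These commute with restriction to products of open sets, so they sheafify, and the support of an output lies in the product of the supports of the inputs. Hence they restrict to $MC_*$. Naturality is checked on compact generators, where it holds because $f_*$ commutes with $D_w$ and with cross products.

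For \eqref{projection}, cover $Y'$ by open sets $U$ on which every $\al_i$ is a finite sum of generators. By the cosheaf property we may suppose that $\be$ comes from $MC_*(f^{-1}(U);R)$ for one such $U$. By locality we may then suppose that the $\al_i$ are generators, with domains $V_i$, and that $\be$ is a compact generator, with domain $W$. Both $f_*(f^*\al_1\cdots f^*\al_{r-1}\cdot\be)$ and $\al_1\cdots\al_{r-1}\cdot f_*\be$ are given by $V_1\times_{Y'}\cdots\times_{Y'}V_{r-1}\times_{Y'}W$, with the same maps, orientation and sign. As $f_*$ commutes with $D_w$, equation \eqref{projection} follows.

Since $[Y]$ has rank $0$, Proposition \ref{calculus}(c) gives $D_w(\al\cdot[Y])=(D_w\al)\cdot[Y]$, which proves \eqref{duality}.

Finally, the $\Psi\si_i$ have rank $0$, and $u(\mu_0,\ldots,\mu_0)=\aug(u)\mu_0$. So the left hand side of \eqref{shuffle} is $\aug(u)$ times the cross product of the $\Psi\si_i$. The shuffle product is the oriented sum of the simplices in a triangulation of a product of simplices. At a regular point, the preimages in the product and in the pieces correspond bijectively and give the same oriented planes. So the two sides of \eqref{shuffle} are equal.\qed

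\section{Proof of Theorem \ref{rank}}
\label{s6}

We will express $\cA^*(n)$ as a sheaf of families of relative chains in $(\R^n,\R^n\setminus\{0\})$, parametrized by $Y$.

\subsection{Families of compact chains, and cutting}
\label{s61}

For $U\subseteq Y$ open, take the $R$-module spanned by cochain generators $[V,n,s,t]$ over $U$ with $t$ proper and with fibres of dimension $q$, modulo sums which cancel over the whole of $\R^n\times U$. Let $\cC_q$ be the associated sheaf. By Theorem \ref{joyce}(a), $\cC_*$ is a complex, and there is an obvious chain map $\cC_q\to\cA^{n-q}(n)$. For $O\subseteq\R^n$ open, let $\cC^O_q\subseteq\cC_q$ be the subsheaf spanned by generators with $s(V)\subseteq O$. As $t$ is proper, the germ at $y$ of a generator lies in $\cC^O_q$ as soon as $s(t^{-1}(y))\subseteq O$.

A linear combination of cancelling sums cancels, if all their terms are retained. Thus a sum vanishes in a stalk of $\cC_q$ or $\cA^k(n)$ exactly when, after adjoining finitely many generators with total coefficient zero, it cancels over $\R^n\times U$ or over a neighbourhood of $\{0\}\times U$ respectively, for some neighbourhood $U$ of the point. Below we always include these extra generators among those to be cut.

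Fix $y\in Y$, finitely many generators $[V_i,n,s_i,t_i]$ defined near $y$, and a smooth $h:\R^n\to\R$. By Sard's theorem, almost every $c\in\R$ is a regular value of each $h\circ s_i$ on every stratum of $t_i^{-1}(y)$. Take such a $c$, and suppose either that the $t_i$ are proper, or that $h=\sum_jx_j^2$ and $c>0$ is small. In both cases $\{h\circ s_i\le c\}$ is proper over a neighbourhood $U$ of $y$. The points where $(t_i,h\circ s_i)$ is a submersion on the stratum through that point form an open set. So after shrinking $U$, the sets
\begin{equation*}
V_i^-=\{h\circ s_i\le c\},\qquad V_i^+=\{h\circ s_i\ge c\}
\end{equation*}
are manifolds with corners, submersive over $U$. For $\al=\sum_ia_i[V_i,n,s_i,t_i]$, write $\al^\pm$ for the corresponding sums. Then:
\begin{itemize}
\item[(A)] If the $t_i$ are proper, $\al=\al^-+\al^+$ in the stalk $\cC_{q,y}$.
\item[(B)] If $\al$ cancels over $\{h<c\}\times U$, then $\al^-=0$ in $\cC_{q,y}$. The same holds for $\{h>c\}$ and $\al^+$ if the $t_i$ are proper.
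\end{itemize}
Both follow from one observation. A point $(x,y')$ with $h(x)=c$ which is regular for the cut pieces has no preimages, as these would be boundary points. Away from $h=c$, the pieces on the relevant side agree with the $V_i$.

\begin{lem}
\label{exact}
For open $O,O'\subseteq\R^n$ there are exact sequences of complexes of sheaves
\begin{gather}
0\longrightarrow\cC_*^{O\cap O'}\longrightarrow\cC_*^O\oplus\cC_*^{O'}\longrightarrow\cC_*^{O\cup O'}\longrightarrow0,
\label{MV}\\
0\longrightarrow\cC_*^{\R^n\setminus\{0\}}\longrightarrow\cC_*\longrightarrow\cA^{n-*}(n)\longrightarrow0.
\label{relative}
\end{gather}
\end{lem}

\begin{proof}
We work in stalks at $y$. For a sum $\al$ with the $t_i$ proper, let $K(\al)$ be the compact set $\bigcup_is_i(t_i^{-1}(y))$.

If $K(\al)\subseteq O\cup O'$, choose $h$ equal to $0$ on $K(\al)\setminus O'$ and to $1$ on $K(\al)\setminus O$, and take $c\in(0,1)$. Then $\al^-$ lies in $\cC^O_*$ and $\al^+$ in $\cC^{O'}_*$. So \eqref{MV} is exact on the right, by (A).

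Suppose $\al=\al'$ in $\cC_{q,y}$, with $K(\al)\subseteq O$ and $K(\al')\subseteq O'$. Choose $h$ equal to $0$ on $K(\al)\setminus O'$ and to $1$ on $K(\al')$, and take $c\in(0,1)$. By (B) we have $\al'=(\al')^+=\al^+$, and $K(\al^+)\subseteq O\cap O'$. So \eqref{MV} is exact in the middle. It is exact on the left by definition.

For \eqref{relative}, take $h=\sum_jx_j^2$ and $c>0$ small. Any $\al$ equals $\al^-$ in $\cA^*(n)_y$ by Lemma \ref{cancel}(b), which gives surjectivity. If $0\notin K(\al)$, then near $y$ the images of the $g_i$ miss a neighbourhood of $\{0\}\times Y$, so $\al$ maps to zero. Conversely, if $\al\in\cC_{q,y}$ maps to zero, then $\al^-=0$ for small $c$ by (B). So $\al=\al^+$ by (A), and $0\notin K(\al^+)$.
\end{proof}

\subsection{Softness and exactness}
\label{s62}

A smooth simplex $\si:\Delta_q\to O$ gives the section $[\Delta_q\times Y,n,\si,\pi_Y]$ of $\cC^O_q$. This defines chain maps $C_*^\ssi(O;R)\to\cC^O_{*,y}$ for all $y\in Y$.

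\begin{lem}
\label{convex}
If $O$ is a finite union of convex open sets, then $\cC^O_q$ is soft for $q>0$, and each $C_*^\ssi(O;R)\to\cC^O_{*,y}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The empty set is trivial. Let $O$ be convex and $x_0\in O$. For a smooth $\chi:Y\to[0,1]$ put
\begin{align*}
\rho_\chi[V,n,s,t]&=\bigl[V,\;n,\;x_0+(\chi\circ t)(s-x_0),\;t\bigr],\\
H[V,n,s,t]&=\bigl[[0,1]\times V,\;n,\;(\tau,v)\mapsto x_0+\tau(s(v)-x_0),\;t\bigr].
\end{align*}
By Lemma \ref{cancel}(c), these are well defined sheaf maps on $\cC_*$, and they preserve $\cC^O_*$. We have $\rho_1=\id$ and $\dd H+H\dd=\id-\rho_0$.

For $q>0$, Lemma \ref{cancel}(a) shows that $\rho_\chi=0$ on $\cC_q$ outside $\supp\chi$. A section of $\cC^O_q$ over a closed set extends to a section $\al$ over an open neighbourhood $U$. Choose $\chi$ supported in $U$ and equal to $1$ near the closed set. Then $\rho_\chi\al$, extended by zero, is a global extension. So $\cC_q^O$ is soft.

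For $q=0$ the maps $t$ are finite coverings, so $\rho_0$ is a projection onto the subsheaf spanned by $[Y,n,x_0,\id_Y]$. This subsheaf is $R_Y$, because for $q=0$ every point is regular, and cancellation at $(x_0,y)$ detects the coefficient. Since $\rho_0=0$ for $q>0$, the complex $\cC^O_*$ is homotopy equivalent to this copy of $R_Y$. This proves the lemma for convex $O$.

Now use induction on the number $j$ of convex sets. The intersection of the last set with the union of the others is a union of $j-1$ convex sets. The quotient of a soft sheaf by a soft subsheaf is soft \cite[\S II.9]{Bre}, so \eqref{MV} gives softness. The quasi-isomorphism follows from \eqref{MV}, the Mayer--Vietoris sequence of smooth singular homology, and the five lemma.
\end{proof}

\subsection{Completion of the proof}
\label{s63}

The set $\R^n\setminus\{0\}$ is the union of $2n$ open half-spaces. So Lemma \ref{convex} and \eqref{relative} show that $\cA^k(n)$ is soft for $k<n$, and that
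\begin{equation*}
H^k\bigl(\cA^*(n)_y\bigr)\cong H_{n-k}(\R^n,\R^n\setminus\{0\};R).
\end{equation*}
This is $R$ for $k=0$ and zero otherwise. A generator is given by a positively oriented affine simplex with $0$ in its interior. Its image in $\cA^0(n)$ is $[\R^n\times Y,n,\pi_{\R^n},\pi_Y]$, which maps to $\Id_Y$ in $\MC^0$. Also $\cA^k(n)=0$ for $k<0$ by Lemma \ref{cancel}(a), and for $k>n$ as there are no nonempty generators. Hence \eqref{resolution} is exact, and $\cA^*(n)\to\MC^*$ is a morphism of resolutions of $R_Y$.

Let $\mathcal Z^k\subseteq\cA^k(n)$ be the sheaf of cocycles. For $1\le k\le n$ the sheaves $\cA^0(n),\ldots,\cA^{k-1}(n)$ are soft, so the connecting maps give isomorphisms
\begin{equation*}
H^k\bigl(\cA^*(n)(Y)\bigr)\cong H^1(Y,\mathcal Z^{k-1})\cong\cdots\cong H^k(Y,\mathcal Z^0)=H^k(Y,R_Y).
\end{equation*}
For $k=0$ both ends are $R_Y(Y)$. The same holds for $\MC^*$ by Theorem \ref{joyce}(b), and connecting maps are natural. So $H^k(\cA^*(n)(Y))\to MH^k(Y;R)$ is an isomorphism for $k\le n$. If $n\ge\dim Y$, both sides vanish for $k>n$.\qed

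\end{document}
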